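\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lf}{\mathsf{l}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ploc}{\Pi_{\mathrm{loc}}}
\newcommand{\Pglob}{\Pi_{\mathrm{glob}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Chaotic scattering off a corrugated Morse surface\\ at all but finitely many energies}
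\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the corrugated Morse model for the scattering of helium off copper. A horseshoe with infinitely many symbols and oscillatory motions were known to exist at large energies, for even corrugations, provided a Stokes constant does not vanish. We prove that they exist for every non-constant analytic corrugation that keeps the surface repulsive, at all positive energies except possibly finitely many. This includes the experimental corrugation. For small corrugations there is no exceptional energy.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The scattering model. Main statement}

A standard planar model for an atom reflected by a crystal is the Hamiltonian
\begin{equation}\label{eq:HCM}
H_{\mathrm{CM}}=\frac{p_x^2+p_z^2}{2m}+De^{-2\alpha z}\Big(1+V\Big(\frac{2\pi x}{a}\Big)\Big)-2De^{-\alpha z},
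\qquad x\in\R/a\Z,\quad z\in\R ,
\end{equation}
with $m,D,\alpha,a>0$. The corrugation $V(\theta)=\sum_{k\ne0}V^{[k]}e^{ik\theta}$ is a real analytic function on $\T=\R/2\pi\Z$ with zero mean. For helium on copper \cite{GBM,BFM},
\begin{equation}\label{eq:exp}
V=0.06\cos\theta+0.008\cos2\theta,\qquad D=6.35\ \text{meV},\qquad a=3.6\ \text{\AA},\qquad \alpha=1.05\ \text{\AA}^{-1}.
\end{equation}

We call an energy $h$ \emph{chaotic} if the level $\{H_{\mathrm{CM}}=h\}$ contains both of the following:
\begin{itemize}
\item a section whose Poincar\'e map has a hyperbolic invariant set on which it is topologically conjugate to the shift on $\N^\Z$;
\item oscillatory orbits, that is, orbits with $\limsup z=\infty$ and $\liminf z<\infty$ as $t\to\pm\infty$.
\end{itemize}

Borondo, Fontich and Mart\'in \cite{BFM} proved that all large energies are chaotic if $V$ is even and a Stokes constant $f_1(V)$ is not zero. They checked this condition for small multiples of a corrugation with non-zero first harmonic. For the values \eqref{eq:exp} it rests on the numerical work \cite{BBFMO}. We remove both hypotheses and treat the whole range of energies. We write $|f|_\sigma=\sum_k|f^{[k]}|e^{|k|\sigma}$.

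\begin{theorem}\label{thm:main}
Let $V\not\equiv0$.
\begin{enumerate}
\item[(1)] Every sufficiently large $h$ is chaotic.
\item[(2)] If $1+V>0$, all but finitely many $h>0$ are chaotic.
\item[(3)] For each $\sigma>0$ there is $\eps_0=\eps_0(\sigma,a\alpha)>0$ such that, if $|V|_\sigma\le\eps_0$, every $h>0$ is chaotic.
\item[(4)] For the values \eqref{eq:exp}, every $0<h\le18$ meV is chaotic, and so are all but finitely many of the larger energies.
\end{enumerate}
\end{theorem}

\begin{remark}
The system is integrable if $V\equiv0$, and $z$ is bounded above on every level $h<0$. The condition $1+V>0$ says that the surface is everywhere repulsive at short range. We expect the exceptional set in (2) to be always empty. We do not prove this, not even for \eqref{eq:exp}, and we have no bound on its size. Nor do we decide whether $f_1\ne0$.
\end{remark}

\subsection{Splitting without a non-degeneracy condition}

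As in Moser's study of the Sitnikov problem \cite{Moser}, chaos comes from an intersection of the invariant manifolds of a parabolic periodic orbit at $z=\infty$. At large energies their distance is exponentially small. The usual method, developed in \cite{Sauzin,BFGS} and followed in \cite{BFM}, gives an asymptotic formula whose coefficient is a Stokes constant, and it is inconclusive if that constant vanishes. In other problems such constants have been shown to be non-zero by positivity \cite{GS,Gulkanov}, by a computer \cite{BCGS}, or by expansion in a small amplitude \cite{BSM}.

We use the Hamilton--Jacobi equation and the weighted Fourier norms of \cite{Sauzin,BFM}, but we compute no Stokes constant. Instead we make the energy complex. If the manifolds coincided along a sequence of energies tending to infinity, the Ramis--Sibuya theorem and Watson's lemma would make a related splitting vanish at large negative energies. It would then vanish at energy zero, where the problem is linear and forces $V\equiv0$. Gevrey expansions in the small parameter appear in earlier work on splitting, for instance \cite{FS}.

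Finite energies need a global argument. The closest precedent is the work of Paradela and Terracini \cite{PT} on the restricted isosceles three-body problem. They combine a mountain pass with analyticity in the parameter, and obtain topological crossings and oscillatory motions for almost every angular momentum. In our problem a canonical change of variables turns homoclinic orbits into \emph{minimizers} of a non-negative Lagrangian, as in \cite{Bolotin}. This gives compactness at every energy. Finally, a contact of odd order produces a transversal one. This is classical for hyperbolic orbits \cite{CR}, and we prove it for the parabolic orbit at hand.

\subsection{Structure of the paper}

Section~\ref{sec:form} introduces the coordinates and states the splitting theorem. Section~\ref{sec:chaos} deduces Theorem~\ref{thm:main} from it, using a lemma on the passage near infinity that is proved in Appendix~\ref{app}. Section~\ref{sec:HJ} solves the Hamilton--Jacobi equation. Sections~\ref{sec:large}, \ref{sec:finite} and~\ref{sec:small} prove the splitting theorem for large energies, for finite energies and for small corrugations, respectively.

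\section{Hamiltonian formulation and splitting of separatrices}\label{sec:form}

\subsection{Coordinates}

Put $W=1+V$ and $\nu=(4\pi/a\alpha)^2$, and write $h=4D\omega^2/\nu$ with $\omega>0$. The substitution
\[
\theta=\frac{2\pi x}{a},\qquad e^{-\alpha z}=4y,\qquad p_z=2\sqrt{8mD}\,uy,\qquad p_x=\sqrt{8mD\nu}\,\Big(J+\frac\omega\nu\Big)
\]
turns the symplectic form into a constant multiple of $du\wedge dy+d\theta\wedge dJ$. It gives $H_{\mathrm{CM}}-h=8DH$, where
\begin{equation}\label{eq:H}
H=\omega J+\frac\nu2J^2+E,\qquad E=2(u^2+W(\theta))y^2-y .
\end{equation}
We study the flow of $H$ on $\{H=0,\ y>0\}$. In the notation of \cite{BFM}, $\omega=\nu I_0$ and $y=q^2/2$. With $\rho=1/(2y)$, Hamilton's equations give
\begin{equation}\label{eq:rho}
\dot\rho=2u,\qquad \dot u=1+4E\rho,\qquad \dot\theta=\omega+\nu J,\qquad \dot E=\frac{V'(\theta)\,\dot\theta}{2\rho^2}.
\end{equation}
For $V\equiv0$ the separatrix is $\rho=1+u^2$, $J=0$, which is a graph over the whole cylinder of the positions $(u,\theta)$.

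\subsection{The invariant manifolds of infinity}

\begin{proposition}\label{prop:local}
For each $\omega_0>0$ there are $U_0,\sigma>0$ and functions $S^\pm(u,\theta;\omega)$, holomorphic for $|u|>U_0$, $|\arg(\pm u)|<\pi/4$, $|\Im\theta|<\sigma$, $|\omega-\omega_0|<\sigma$, with the following properties. They are periodic in $\theta$, real for real arguments, and tend to $0$ as $|u|\to\infty$. The graphs $(y,J)=dS^\pm$ lie in $\{H=0\}$, and
\[
\partial_uS^\pm=\frac1{2(1+u^2)}+O(u^{-5}),\qquad \partial_\theta S^\pm=O(u^{-4}).
\]
\end{proposition}

The proof is in Section~\ref{sec:HJ}. The real graphs $\M^\pm_{\mathrm{loc}}$ are invariant, and on them $\dot u=1+O(u^{-2})$. Their saturations by the flow are the stable manifold $\M^+$ and the unstable manifold $\M^-$ of infinity. We call an orbit in $\M^-\cap\M^+$ a \emph{crossing} if, in a transversal section, the pieces of the two manifolds through it have a contact of finite odd order. Order one means transversality.

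\begin{theorem}\label{thm:split}
Let $V\not\equiv0$. There is a crossing in each of the following cases:
\begin{enumerate}
\item[(1)] $\omega$ is large enough;
\item[(2)] $W>0$ and $\omega$ lies outside a certain finite set;
\item[(3)] $|V|_\sigma\le\eps_0(\sigma,\nu)$ and $\omega>0$ is arbitrary;
\item[(4)] the parameters are \eqref{eq:exp} and $0<\omega\le2.8$.
\end{enumerate}
\end{theorem}

\section{Chaotic dynamics}\label{sec:chaos}

\subsection{The passage near infinity}

Fix $\omega>0$ and a large $U$. Let $\Sigma^\pm$ be a neighborhood of $\M^\pm_{\mathrm{loc}}$ in $\{H=0,\ u=\pm U\}$. It has coordinates $\theta$ and $e=\omega(J-\partial_\theta S^\pm)$. We lift $\theta$ to $\R$ along orbits and mark tangent vectors with a hat. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\begin{lemma}\label{lem:pass}
If $U$ is large and $e>0$ is small, the orbit of $(\theta,e)\in\Sigma^+$ rises to $\rho\asymp1/e$ and then reaches $\Sigma^-$ at a point $(\theta',e')=\Ploc(\theta,e)$, with $e'\asymp e$ and $\theta'-\theta\asymp e^{-1/2}$. If $D\Ploc(\hat\theta,\hat e)=(\hat\theta',\hat e')$, then
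\begin{equation}\label{eq:cone}
|\hat e|\ge e|\hat\theta|\quad\Longrightarrow\quad |\hat e'|\le e'|\hat\theta'|\ \text{ and }\ |\hat\theta'|\asymp e^{-3/2}|\hat e| .
\end{equation}
The implication also holds with primed and unprimed quantities exchanged.
\end{lemma}

\begin{corollary}\end{corollary}
\vspace{-2.2em}
\noindent\emph{If there is a crossing, there is a transversal homoclinic orbit.}

\begin{proof}
Let the crossing leave $\Sigma^-$ at $p^-$ and reach $\Sigma^+$ at $p^+$, and let $\Pglob$ be the transition map along it. The contact has odd order. Hence $\Pglob(\{e=0\})$ contains an arc $\gamma^+\subset\{e>0\}$ ending at $p^+$, and $\Pglob^{-1}(\{e=0\})$ contains an arc $\gamma^-\subset\{e>0\}$ ending at $p^-$. Both arcs are analytic, so near their ends they are graphs over $e$ with $e\,|d\theta/de|\to0$.

Along $\Ploc(\gamma^+)\subset\M^-$ we have $e'\to0$ and $\theta'\to\infty$. This curve therefore meets $\gamma^-\subset\M^+$ arbitrarily close to $p^-$. By \eqref{eq:cone} its tangent satisfies $|\hat e'|\le e'|\hat\theta'|$, and the tangent of $\gamma^-$ does not.
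\end{proof}

\subsection{Symbolic dynamics. Proof of Theorem~\ref{thm:main}}

For \eqref{eq:exp}, the value $\omega=2.8$ corresponds to $h>18$ meV. By Theorem~\ref{thm:split} it is thus enough to show that a transversal homoclinic orbit makes the energy chaotic. We follow \cite[Chapter~III]{Moser}.

Let $\Pglob$ now be the transition map along such an orbit. Then $w_1=e$ and $w_2=e\circ\Pglob$ are coordinates near $p^-$. Let $Q=[0,\delta]^2$ with $\delta$ small, and let $\Pi=\Ploc\circ\Pglob$. If $w$ and $w'=\Pi(w)$ both lie in $Q$, then $w_1'\asymp w_2$, and Lemma~\ref{lem:pass} gives
\begin{equation}\label{eq:cone2}
\begin{aligned}
|\hat w_1|\le|\hat w_2|\ &\Longrightarrow\ |\hat w_1'|\le Cw_2|\hat w_2'|,\quad |\hat w_2'|\asymp w_2^{-3/2}|\hat w_2|,\\
|\hat w_2'|\le|\hat w_1'|\ &\Longrightarrow\ |\hat w_2|\le Cw_2|\hat w_1|,\quad |\hat w_1|\asymp w_2^{-3/2}|\hat w_1'| .
\end{aligned}
\end{equation}

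Let $Q_n$ be the translate of $Q$ by $2\pi n$ in the lift of $\Sigma^-$. For fixed $w_1$, the curve $w_2\mapsto\Pi(w_1,w_2)$ has $\theta'$ monotone and $e'\asymp w_2\asymp(\theta')^{-2}$ as $w_2\to0$. So for $n\ge n_0$ it crosses $Q_n$ exactly once, between the sides $w_2'=0$ and $w_2'=\delta$. The conditions $w\in Q$, $w'=\Pi(w)\in Q_n$ can therefore be written
\[
(w_1',w_2)=f_n(w_1,w_2'),\qquad f_n:Q\to Q .
\]
The components of $f_n$ are $\asymp n^{-2}$, and by \eqref{eq:cone2} its Lipschitz constant is $O(n^{-2})$.

Given any sequence $(n_j)_{j\in\Z}$ with $n_j\ge n_0$, the equations $(w_1^{j+1},w_2^j)=f_{n_j}(w_1^j,w_2^{j+1})$ have a unique solution in $Q^\Z$, by contraction. The point $w^0$ changes by $O(2^{-N})$ if only symbols with $|j|>N$ are changed. The strips $Q\cap\Pi^{-1}(Q_n)$ are disjoint, closed, and accumulate only on $w_2=0$. Hence $(n_j)\mapsto w^0$ is a homeomorphism onto its image, and it conjugates the shift to $\Pi$. The image is hyperbolic by \eqref{eq:cone2}. The $j$-th excursion reaches $\rho\asymp n_j^2$, so sequences that are unbounded in both directions give oscillatory orbits. \qed

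\section{Hamilton--Jacobi equation}\label{sec:HJ}

\subsection{Deriving the equation}

Near the complex singularities $u=\pm i$ of the separatrix, $u$ is not a good coordinate when $\omega$ is large. We use instead $s$ and $\mu$, defined by
\[
u=\frac s\mu,\qquad y=\frac{\mu^2}{2(1+s^2)} .
\]
A computation gives
\[
du\wedge dy=ds\wedge dP,\qquad P=\frac{\mu-1}{(1+s^2)^2},\qquad E=\frac{W\mu^4-\mu^2}{2(1+s^2)^2}.
\]
This chart is also regular at the turning point $s=0$. Let $V_1$ be the primitive of $V$ with zero mean, and put $v=\omega s-2V_1(\theta)$. We look for Lagrangian graphs with generating function $\omega^3\Psi(v,\theta)$, that is,
\begin{equation}\label{eq:graph}
\mu=1+\xi,\qquad \xi=B^2\Psi_v,\qquad J=\omega^3(\Psi_\theta-2V\Psi_v),\qquad B=(v+2V_1)^2+\omega^2 .
\end{equation}
The equation $H=0$ becomes
\begin{equation}\label{eq:HJ}
\Psi_v+\Psi_\theta+\frac V{2B^2}+\frac12\,\xi\Psi_v\,(5+6V+4W\xi+W\xi^2)+\frac{\nu\omega^2}2(\Psi_\theta-2V\Psi_v)^2=0 .
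\end{equation}
It depends on $\omega$ only through $\omega^2$. We consider it for \emph{all} $\omega\in\C$, including $\omega=0$.

\subsection{Domains and norms}

Given $R>0$ and $c\in\C$, define the wedges
\[
\K^\lf(c)=\{\Re(v-c)\ge|\Im(v-c)|-2R\},\qquad \K^\rt(c)=\{-\Re(v-c)\ge|\Im(v-c)|-2R\}.
\]
For $p,q\in\{\lf,\rt\}$ the \emph{channel} $\D^{pq}$ is the complement of $\K^p(i\omega)\cup\K^q(-i\omega)$. The letters record whether it passes to the left or to the right of $i\omega$ and of $-i\omega$. If $p\ne q$ we require the two wedges to be disjoint. A \emph{steep curve} is a graph $\Re v=f(\Im v)$ with $f$ $1$-Lipschitz. Every point of a channel lies on a steep curve that stays in the channel for all values of $\Im v$.

Put $b=v^2+\omega^2$, $d=\min|v\mp i\omega|$ and $\varpi=d\,|b|^2$. On a channel,
\begin{equation}\label{eq:b}
d\ge R,\qquad |b|\ge d\,|\omega|,\qquad |\partial_vb/b|\le2/d,\qquad \varpi(v)/\varpi(v')\le(1+|v-v'|/R)^5 .
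\end{equation}
Fix $\sigma>0$ with $|V|_\sigma<\infty$. For functions holomorphic in $v$ on a channel, let
\[
\|f\|=\sum_ke^{|k|\sigma}\sup_v\varpi(v)|f^{[k]}(v)|,\qquad \|\nabla f\|=\|f_v\|+\|f_\theta\| .
\]
The same norm without the weight $\varpi$ is submultiplicative, and the symbols $O(\cdot)$ in this section refer to it.

\subsection{Solution and comparison}

\begin{lemma}\label{lem:exist}
There are $R$ and $K$, depending only on $\nu$ and $|V|_\sigma$, such that for every $\omega\in\C$ and every channel, \eqref{eq:HJ} has a solution
\[
\Psi^{pq}=-\frac{V_1}{2b^2}+\psi,\qquad \|\nabla\psi\|\le K .
\]
Its gradient is holomorphic in $(v,\omega)$. For real $\omega$, the gradients of $\Psi^{\lf\lf}$ and $\Psi^{\rt\rt}$ are real on the reals.
\end{lemma}

\begin{proof}
Equation \eqref{eq:HJ} reads $\psi_v+\psi_\theta=\mathcal N(\nabla\psi)$. Here $-\mathcal N$ is the sum of
\[
\frac{V_1\,\partial_vb}{b^3},\qquad \frac V2\Big(\frac1{B^2}-\frac1{b^2}\Big)
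\]
and the last two terms of \eqref{eq:HJ}. We have
\[
\frac Bb=\Big(1+\frac{2V_1}{v-i\omega}\Big)\Big(1+\frac{2V_1}{v+i\omega}\Big).
\]
With \eqref{eq:b} this gives $\|\mathcal N(0)\|\le K_0$, uniformly in $\omega$ and in large $R$. On the ball $\|\nabla\psi\|\le K=10K_0$ we have $\xi=O(1/R)$ and $\omega^2\nabla\Psi=O(1/R^2)$. So for two elements of the ball with difference $\delta$,
\begin{equation}\label{eq:lip}
\mathcal N(\nabla\psi)-\mathcal N(\nabla\tilde\psi)=c_1\delta_v+c_2\delta_\theta,\qquad c_1,c_2=O(1/R).
\end{equation}

Define a right inverse $\mathcal G$ of $\partial_v+\partial_\theta$ by
\begin{equation}\label{eq:G}
(\mathcal Gf)^{[k]}(v)=-\int_v^{\pm i\infty}e^{ik(v'-v)}f^{[k]}(v')\,dv',\qquad \pm k>0,
\end{equation}
integrating along a steep curve, and let $(\mathcal Gf)^{[0]}$ be a primitive of $f^{[0]}$. By Cauchy's theorem the choice of the curve is irrelevant. If $R\ge30$, then \eqref{eq:b} gives $\varpi(v)/\varpi(v')\le e^{|\Im(v-v')|/4}$ on steep curves. Hence $\|\partial_\theta\mathcal Gf\|\le2\|f\|$, and $\partial_v\mathcal Gf=f-\partial_\theta\mathcal Gf$ gives $\|\nabla\mathcal Gf\|\le5\|f\|$.

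For large $R$, the map $\nabla\psi\mapsto\nabla\mathcal G\mathcal N(\nabla\psi)$ is thus a contraction of the ball. The iterates of $0$ converge uniformly. They are holomorphic in $(v,\omega)$, because the curves in \eqref{eq:G} can be kept fixed when $\omega$ varies slightly. They are real in the stated cases, because those channels are symmetric under conjugation.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $R$ be large. Suppose two solutions satisfy the bound of Lemma~\ref{lem:exist} on a steep arc with $d\ge R$, whose lower and upper ends are $v_1$ and $v_2$. Let $\delta$ be their difference and $n(v)=\varpi(v)\big(|\delta_v(v,\cdot)|_\sigma+|\delta_\theta(v,\cdot)|_\sigma\big)\le2K$. Then on the arc
\[
n(v)\le C\big(n(v_1)e^{-\Im(v-v_1)/2}+n(v_2)e^{-\Im(v_2-v)/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\lambda(v)$ be the last bracket plus an arbitrarily small positive constant. Let $\|\cdot\|_\lambda$ be the norm on the arc with weight $\varpi/\lambda$. By \eqref{eq:lip}, $\delta_v+\delta_\theta=f:=c_1\delta_v+c_2\delta_\theta$. For $k>0$,
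\[
\delta^{[k]}(v)=e^{ik(v_2-v)}\delta^{[k]}(v_2)-\int_v^{v_2}e^{ik(v'-v)}f^{[k]}(v')\,dv' ,
\]
and for $k<0$ the same holds with $v_1$. The function $\log(\varpi/\lambda)$ is $\frac34$-Lipschitz in $\Im v$. The estimate used for \eqref{eq:G} therefore gives
\[
\|\nabla\delta\|_\lambda\le4+C\|f\|_\lambda\le4+\frac CR\|\nabla\delta\|_\lambda . \qedhere
\]
\end{proof}

In particular, two such solutions have the same gradient on any common steep curve that is unbounded in both directions. So the choice of $R$ does not affect $\nabla\Psi^{\lf\lf}$ and $\nabla\Psi^{\rt\rt}$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Use $\Psi^{\lf\lf}$ for $S^-$ and $\Psi^{\rt\rt}$ for $S^+$. For large $|s|$ with $|\arg(\pm s)|<\pi/3$, \eqref{eq:graph} gives $\mu=1+O(s^{-1})$ and $J=O(s^{-4})$. Hence $u=s+O(1)$, and by Rouch\'e's theorem $u$ can replace $s$ as a coordinate in the smaller sector. There
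\[
y=\frac1{2(u^2+\mu^{-2})}=\frac1{2(1+u^2)}+O(u^{-5}).
\]
The form $y\,du+J\,d\theta$ is closed on the graph. Its period is $O(u^{-4})$, hence zero. Let $S^\pm$ be its primitive that vanishes at infinity.
\end{proof}

\subsection{A criterion for a crossing}

For real $\omega\ge3R$, the diamond $\D_0=\{|\Re v|+|\Im v|<\omega-2R\}$ is a component of $\D^{\lf\lf}\cap\D^{\rt\rt}$. It contains the point
\[
v_0=i\omega-3iR .
\]

\begin{lemma}\label{lem:crit}
If $\omega\ge3R$ and there is no crossing, then $\delta=\Psi^{\lf\lf}-\Psi^{\rt\rt}$ is constant on $\D_0\times\T$.
\end{lemma}

\begin{proof}
On the real graphs, $\dot\theta=\omega(1+O(1/R))$ and $\dot v=\omega(2W\mu^3-\mu)-2V\dot\theta=\omega(1+O(1/R))$. So they are pieces of $\M^-$ and $\M^+$. In the section $v=0$, their traces are the graphs over $\theta$ of the momenta $\omega^3\partial_\theta\Psi^{\lf\lf}$ and $\omega^3\partial_\theta\Psi^{\rt\rt}$.

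The function $\delta_\theta(0,\cdot)$ is analytic and has zero mean. If it were not identically zero, it would have a zero of odd order, which is a crossing. So $\delta(0,\cdot)$ is constant. By \eqref{eq:lip}, $\delta$ is constant along the real vector field $(1-c_1,1-c_2)$. Hence it is constant for small real $v$, and then on $\D_0$.
\end{proof}

\begin{remark}\label{rem:small}
Lemmas~\ref{lem:exist} and~\ref{lem:crit} hold for any prescribed $R>0$ if $|V|_\sigma$ is small enough in terms of $R$ and $\nu$. Indeed, by \eqref{eq:b} the norm of $\nabla\mathcal G$ is bounded in terms of $R$, and $K_0$ and all the terms written $O(1/R)$ are $O(|V|_\sigma)$. The same iteration in the norm with $\sigma=0$ gives $\|\nabla\psi\|\le C|V|_0$ in that norm. By Lemma~\ref{lem:comp} on distant vertical lines, these solutions extend the previous ones.
\end{remark}

\section{Splitting at large energies}\label{sec:large}

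We use two classical results: the Ramis--Sibuya theorem \cite{RS} and Watson's lemma. For functions with values in a Banach space, see \cite[Chapters~4 and~7]{Balser}.

\begin{theorem}\label{thm:RS}
Let two open sectors at infinity cover a punctured neighborhood of infinity. Let $F_1,F_2$ be bounded holomorphic functions on them, with values in a Banach space, such that $F_1-F_2=O(e^{-c|\omega|})$ on the intersection, with $c>0$. Then $F_1$ and $F_2$ have a common Gevrey-1 asymptotic expansion $\sum a_n\omega^{-n}$ on closed subsectors. If all the $a_n$ vanish and both sectors have opening greater than $\pi$, then $F_1\equiv0$ and $F_2\equiv0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:split}(1)]
Suppose that there is no crossing for a sequence $\omega_n\to+\infty$. We show that $V\equiv0$.

\medskip\noindent\emph{Step 1: two functions of $\omega$ vanish.}
Consider, for large $|\omega|$, the sectors
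\[
\mathcal S_\lf=\{\Im\omega>-\tfrac12|\Re\omega|\},\qquad \mathcal S_\rt=-\mathcal S_\lf .
\]
Both have opening greater than $\pi$. The function $\Re(v-i\omega)+|\Im(v-i\omega)|$ is at most $2R$ on $\K^\rt(i\omega)$. On $\K^\lf(-i\omega)$ it is at least $2\Im\omega+2|\Re\omega|-2R$, which exceeds $c|\omega|$ if $\omega\in\mathcal S_\lf$. The symmetric statement holds on $\mathcal S_\rt$. So for $\omega\in\mathcal S_q$ the channels $\D^{\lf q}$ and $\D^{\rt q}$ are both defined, and $\K^q(-i\omega)$ is at distance at least $c|\omega|$ from $i\omega$.

Define
\[
F_q(\omega)=\omega^2\,\nabla(\Psi^{\lf q}-\Psi^{\rt q})(i\omega-3iR,\cdot\,),\qquad \omega\in\mathcal S_q ,
\]
with values in the pairs of functions of $\theta$, normed by $|\cdot|_\sigma$. It is holomorphic, and it is bounded by \eqref{eq:b}.

Let $\omega\in\mathcal S_\lf\cap\mathcal S_\rt$. The steep arc
\[
\Re(v-i\omega)=\min\{0,\,|\Im(v-i\omega)|-3R\},\qquad |\Im(v-i\omega)|\le c|\omega|/2,
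\]
passes through $v_0=i\omega-3iR$ and lies in $\D^{\lf\lf}\cap\D^{\lf\rt}$. Its mirror image lies in $\D^{\rt\lf}\cap\D^{\rt\rt}$. Lemma~\ref{lem:comp} gives
\begin{equation}\label{eq:expsmall}
\omega^2\,\nabla(\Psi^{p\lf}-\Psi^{p\rt})(v_0,\cdot)=O(e^{-c'|\omega|}),\qquad p=\lf,\rt .
\end{equation}
So $F_\lf-F_\rt$ is exponentially small, and Theorem~\ref{thm:RS} applies. By Lemma~\ref{lem:crit} and \eqref{eq:expsmall}, $F_\lf(\omega_n)=O(e^{-c'\omega_n})$. The expansion therefore has no first non-zero coefficient, and we conclude that $F_\lf\equiv0$ and $F_\rt\equiv0$.

\medskip\noindent\emph{Step 2: continuation to $\omega=0$.}
Take $\omega=it$ with $t>0$ large, so that $i\omega=-t$. The identity $F_\lf(it)=0$ says that $\nabla\Psi^{\lf\lf}=\nabla\Psi^{\rt\lf}$ at $v=-t-3iR$.

The parameter $-it$ gives the same equation with the two singular points exchanged. So $F_\rt(-it)=0$ says, in the notation for $\omega=it$, that $\nabla\Psi^{\rt\lf}=\nabla\Psi^{\rt\rt}$ at $v=t-3iR$.

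By Lemma~\ref{lem:comp}, with the lower end sent to infinity, each equality holds on the vertical ray below its point. Both rays enter the region $\Im v<-|\Re v|-t-2R$, which lies in all three channels. Hence $\nabla\Psi^{\lf\lf}=\nabla\Psi^{\rt\rt}$ in that region.

Fix a large $T$. The set $\{\Im v<-|\Re v|-2T-2R\}$ lies in $\D^{\lf\lf}\cap\D^{\rt\rt}$ for all $|\omega|<T$. On it, $\nabla(\Psi^{\lf\lf}-\Psi^{\rt\rt})$ is holomorphic in $\omega$ and vanishes on a segment of the imaginary axis. So it vanishes for $\omega=0$. For $\omega=0$ the two solutions therefore glue to a solution $\Psi$ on the half-plane $\Im v<-2R$, with $\mu=1+O(1/|v|)$.

\medskip\noindent\emph{Step 3: the equation for $\omega=0$.}
In the variables $\varsigma=v+2V_1(\theta)$ and $\theta$, equation \eqref{eq:HJ} is now
\[
\partial_\theta\Psi+\mathsf h=0,\qquad \mathsf h=\frac{W\mu^4-\mu^2}{2\varsigma^4},\qquad \mu=1+\varsigma^4\partial_\varsigma\Psi .
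\]
Its characteristics, parametrized by real $\theta$, satisfy $\varsigma'=2W\mu^3-\mu$ and $\mu'=2(W\mu^4-\mu^2)/\varsigma$. For $\tau=\varsigma/\mu$ this gives
\[
\tau'=1,\qquad \mathsf h'=\frac{V'(\theta)}{2\tau^4}.
\]
On the graph of the solution, $\tau=v+O(1)$. So a characteristic that starts far enough below the real axis stays in the half-plane for all $\theta\in\R$, and $\mathsf h\to0$ at both of its ends. Thus, for all $\tau_0$ in an open subset of the lower half-plane,
\[
0=\int_\R\frac{V'(\theta)}{(\theta+\tau_0)^4}\,d\theta=\frac{\pi i}3\sum_{k>0}k^4\,V^{[k]}e^{-ik\tau_0}.
\]
Hence $V^{[k]}=0$ for $k>0$. Since $V$ is real, $V\equiv0$.
\end{proof}

\section{Splitting at finite energies}\label{sec:finite}

In this section $W>0$. The potential in \eqref{eq:HCM} is then bounded below, so the flow is complete. Let $\CC$ be the set of $\omega>0$ for which the manifolds \emph{coincide}, meaning that the flow carries a circle $\M^-_{\mathrm{loc}}\cap\{u=\text{const}\}$ into $\M^+_{\mathrm{loc}}$ in finite time.

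\subsection{Homoclinic orbits as minimizers}

The Hamiltonian \eqref{eq:H} is a strictly convex quadratic polynomial in $(y,J)$. Its Lagrangian is
\[
L=\frac{(\dot u+1)^2}{8(u^2+W(\theta))}+\frac{(\dot\theta-\omega)^2}{2\nu}\ge0 .
\]
If $H(dS)\le0$, then along any curve
\begin{equation}\label{eq:fenchel}
\tfrac d{dt}S\le L .
\end{equation}
Equality holds for $S=S^\pm$ along the orbits of $\M^\pm_{\mathrm{loc}}$.

Let $\omega$ range over a small compact interval, and fix a small $\ell>0$. The sets $\Gamma^\pm=\{S^\pm=\mp\ell\}$ are analytic graphs over $\theta$, contained in $\{\pm u>U_0\}$. For $\phi\in\T$, let $\gamma_\phi$ be the orbit of $\M^-_{\mathrm{loc}}$ that starts over the point of $\Gamma^-$ with $\theta=\phi$. A \emph{minimizer} is a curve from $\Gamma^-$ to $\Gamma^+$ with least action $\int L\,dt$ among such curves of any duration.

\begin{lemma}\label{lem:min}
\begin{enumerate}
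\item[(1)] Minimizers exist. Each is a piece of some $\gamma_\phi$ and ends on $\M^+_{\mathrm{loc}}$. Their durations are bounded, locally uniformly in $\omega$.
\item[(2)] If $\omega\notin\CC$, there is a crossing.
\item[(3)] If $\omega\in\CC$, every $\gamma_\phi$ is a minimizer up to its arrival on $\M^+_{\mathrm{loc}}$ over $\Gamma^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every curve from $\Gamma^-$ to $\Gamma^+$ has a subarc that joins them inside the closed annulus they bound. In that annulus $u^2+W\le M_0$ for some $M_0$. So such an arc, if its duration is $T$, has action at least $(2U_0+T)^2/(8M_0T)$. The curve $\dot u=1$, $\dot\theta=\omega$ bounds the infimum from above, locally uniformly in $\omega$. Along a minimizing sequence of such arcs, $T$, $1/T$ and the $H^1$ norm are therefore bounded. A minimizer exists by weak lower semicontinuity.

Any minimizer is an orbit of $H$, and $H=0$ on it because the duration is free. Its initial momentum annihilates the tangent of $\Gamma^-$, so it equals $\kappa\,dS^-$ for some $\kappa$. The quadratic equation $H(\kappa\,dS^-)=0$ has the simple roots $0$ and $1$. If $\kappa=0$, then $y=J=0$ and $\dot u=-1$ for all time, and the orbit never reaches $\Gamma^+$. So $\kappa=1$, and the same holds at the other end. Since $L>0$ on orbits with $y>0$, a minimizer has no proper subarc joining $\Gamma^-$ to $\Gamma^+$. It therefore stays in the annulus, and the bound on $T$ applies to it.

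(2) By (1), the set $Z$ of those $\phi$ that give minimizers is non-empty and closed, and $Z=\T$ implies $\omega\in\CC$. So let $\phi_0$ be a boundary point of $Z$.

Near $\M^+_{\mathrm{loc}}$, the part of $\{H=0\}$ lying over $\Gamma^+$ is a transversal section. It has as coordinates the angle $\vartheta$ and the value $\Delta$ of the momentum on the tangent vector $\partial_\vartheta$ of $\Gamma^+$. In it, $\M^+_{\mathrm{loc}}$ is $\{\Delta=0\}$. For $\phi$ near $\phi_0$, the orbit $\gamma_\phi$ reaches this section at a point $(\vartheta(\phi),\Delta(\phi))$ with action $\mathcal F(\phi)$. These functions are analytic, $(\vartheta',\Delta')\ne0$, and the first variation formula gives
\begin{equation}\label{eq:first}
\mathcal F'=\Delta\,\vartheta' .
\end{equation}
The function $\mathcal F$ has a minimum at $\phi_0$. It is not constant, because $\phi_0$ is not interior to $Z$. So $\mathcal F'$ changes sign at $\phi_0$. Either $\Delta'(\phi_0)\ne0$, or $\vartheta'(\phi_0)\ne0$ and $\Delta$ changes sign. In both cases $\gamma_{\phi_0}$ is a crossing.

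(3) Each $\gamma_\phi$ arrives on $\M^+_{\mathrm{loc}}$ over $\Gamma^+$ exactly once. The action up to that time is constant in $\phi$ by \eqref{eq:first}, and by (1) one of these arcs is a minimizer.
\end{proof}

\begin{lemma}\label{lem:A}
If $\omega\in\CC$, all the orbits $\gamma_\phi$ have the same total action $\mathcal A=\int_\R L\,dt$, and their projections cover the cylinder of the $(u,\theta)$. Moreover,
\begin{equation}\label{eq:test}
\mathcal A\le\int_\R\frac{dt}{2\,(t^2+W(\phi+\omega t))}\qquad\text{for all }\phi\in\T .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:min}(3) and the equality case of \eqref{eq:fenchel}, the total action is $2\ell$ plus the minimal action. The closed curves $\phi\mapsto\gamma_\phi(t)$ wind once around the cylinder and move from one of its ends to the other, so they pass through every point.

The right side of \eqref{eq:test} is the action of the curve $(t,\phi+\omega t)$. By \eqref{eq:fenchel}, this curve has action at least $\ell$ before it first meets $\Gamma^-$, and at least $\ell$ after it last meets $\Gamma^+$. Between these times it has at least the minimal action.
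\end{proof}

\subsection{Finiteness of the exceptional set}

\begin{proposition}\label{prop:discrete}
If $V\not\equiv0$, the set $\CC$ has no accumulation point in $[0,\infty)$.
\end{proposition}

\begin{proof}
Suppose first that $\omega\to0$ along a sequence in $\CC$. Let $M=\max W$. Choosing $\phi$ in \eqref{eq:test} at a maximum of $W$ gives $\limsup\mathcal A\le\pi/(2\sqrt M)$.

Now take an orbit that at time $0$ is at $u=0$ and at a minimum of $W$. From $(\dot u+1)^2=(\dot u-1)^2+4\dot u$ we get
\[
\mathcal A=\frac\pi{2\sqrt M}+\int_\R\left[\frac{(\dot u-1)^2}{8(u^2+M)}+\frac{(\dot\theta-\omega)^2}{2\nu}+\frac{(\dot u+1)^2(M-W)}{8(u^2+W)(u^2+M)}\right]dt .
\]
The three terms are non-negative, so each of their integrals tends to $0$. Consider $t\in[0,1]$. The first term bounds $\operatorname{arsinh}(u/\sqrt M)$, and then shows that $\dot u\to1$ in $L^2$. The second shows that $W(\theta(t))\to\min W<M$ uniformly. The integral of the third term is then bounded away from $0$, a contradiction. So $\CC$ misses some interval $(0,\omega_*)$.

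Next let $\omega_n\in\CC$ tend to $\omega_0>0$, with $\omega_n\ne\omega_0$. By Lemma~\ref{lem:min} the arrival times of the orbits $\gamma_\phi$ are bounded, so $\omega_0\in\CC$. Since the arrival time of each orbit is unique, the arrival times for $\omega_n$ converge to those for $\omega_0$.

Near these times the orbits define a function $\Delta(\phi,\omega)$, as in the proof of Lemma~\ref{lem:min}. By Proposition~\ref{prop:local} it is analytic for $\phi\in\T$ and $\omega$ near $\omega_0$. For each $\phi$ it vanishes at $\omega_n$ for all large $n$. Hence $\Delta\equiv0$, and a neighborhood of $\omega_0$ lies in $\CC$.

So the set of accumulation points of $\CC$ in $(0,\infty)$ is both open and closed. It misses $(0,\omega_*)$, and is therefore empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}(2)]
The values of $\omega$ without a crossing lie in $\CC$ by Lemma~\ref{lem:min}(2). They form a bounded set by Theorem~\ref{thm:split}(1). By Proposition~\ref{prop:discrete} there are finitely many of them.
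\end{proof}

\section{Small corrugations and the experimental values}\label{sec:small}

Write $A=A(u)=1+u^2$. Up to sign, the Melnikov potential is
\begin{equation}\label{eq:mel}
\LL(\phi)=\int_\R\frac{V(\phi+\omega t)}{2A(t)^2}\,dt=\frac\pi4\sum_k(1+|k|\omega)e^{-|k|\omega}\,V^{[k]}e^{ik\phi}.
\end{equation}

\begin{lemma}\label{lem:real}
Let $\beta_0=\max|V|$ and $\beta_1=\max|V'|$ satisfy $\beta_0\le0.068$ and $\nu\beta_1^2\le0.064$. If $\omega\in\CC$, then
\[
\max\LL-\min\LL\le3.35\,\beta_0^2+0.074\,\nu\beta_1^2 .
\]
\end{lemma}

\begin{proof}
Since $(A+V)^{-1}=A^{-1}-VA^{-2}+V^2A^{-2}(A+V)^{-1}$, inequality \eqref{eq:test} gives
\begin{equation}\label{eq:up}
\mathcal A\le\frac\pi2-\max\LL+\frac{3\pi\beta_0^2}{16(1-\beta_0)} .
\end{equation}

For a lower bound we construct a subsolution. For $u\le0$ put
\[
\Phi(u,\theta)=-\int_{-\infty}^0\frac{V(\theta+\omega t)}{2A(u+t)^2}\,dt,\qquad g(u)=\int_{-\infty}^uA^{-2}.
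\]
Then $\Phi_u+\omega\Phi_\theta=-V/(2A^2)$, and
\[
|\Phi_u|\le\frac{\beta_0}{2A^2},\qquad |\Phi_\theta|\le\frac{\beta_1}2g,\qquad g\le\frac\pi4A^{-3/2},\qquad \int_{-\infty}^0g^2=\frac\pi{16}.
\]
The last identity follows from two integrations by parts. Let
\[
q_0=1.534\,\frac{\beta_0^2}{A^3}+\frac{\nu\beta_1^2}8g^2,\qquad q=\frac32q_0,\qquad S=\frac\pi4+\frac12\arctan u+\Phi-\int_{-\infty}^uq .
\]
We have $Aq\le0.0181$. With $p=\Phi_u-q$,
\[
\begin{aligned}
H(dS)&=-q+\frac\nu2\Phi_\theta^2+\frac{2V}Ap+2(A+V)p^2\\
&\le-q+q_0+q\big[2\beta_0+2(1+\beta_0)(\beta_0+Aq)\big]\le0 ,
\end{aligned}
\]
because the bracket is smaller than $1/3$.

Extend $S$ to $0\le u\le\frac12$ by $S=S(0,\theta)+u/4$. There $\omega|S_\theta|\le\beta_0$, and so
\[
H(dS)\le0.068+0.005+\frac{1.318}8-\frac14<0 .
\]
The oscillation of $S(0,\cdot)$ is at most $\pi\beta_0/4<1/8$, so $\min S(\frac12,\cdot)>\max S(0,\cdot)$. By \eqref{eq:fenchel}, an orbit that comes from $u=-\infty$ and reaches $(0,\phi)$ has accumulated an action of at least $S(0,\phi)$, whether or not it has visited $u=\frac12$ before.

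The symmetric argument applies to the future half of the orbit. By Lemma~\ref{lem:A} the point $(0,\phi)$ can be chosen freely, so
\[
\mathcal A\ge\frac\pi2-\min\LL-2\int_{-\infty}^0q
=\frac\pi2-\min\LL-\frac{3\pi}{16}\Big(4.602\,\beta_0^2+\frac{\nu\beta_1^2}8\Big).
\]
Comparison with \eqref{eq:up} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}(4)]
Here $\beta_0=0.068$, $\beta_1\le0.076$ and $\nu<11.06$. So Lemma~\ref{lem:real} applies, and its bound is less than $0.0203$. For $\omega\le2.8$, however,
\[
\LL(0)-\LL(\pi)=0.03\,\pi\,(1+\omega)e^{-\omega}>0.0217 .
\]
Thus $\omega\notin\CC$, and Lemma~\ref{lem:min}(2) gives a crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}(3)]
Put $\eps=\sum|k||V^{[k]}|>0$, and suppose there is no crossing for some $\omega>0$. Constants depend only on $\sigma$ and $\nu$. We claim that
\begin{equation}\label{eq:claim}
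|V^{[k]}|\le C\eps^2e^{k\sigma/2},\qquad k\ge1 .
\end{equation}
If $\omega\le\sigma/2$, this follows from Lemmas~\ref{lem:min}(2) and~\ref{lem:real} and from \eqref{eq:mel}.

If $\omega\ge\sigma/2$, take $R=\sigma/6$ in Remark~\ref{rem:small}. Both $\Psi^{\lf\lf}$ and $\Psi^{\rt\rt}$ satisfy an equation
\[
\Psi_v+\Psi_\theta=-\frac V{2b^2}+\mathcal R,\qquad \|\mathcal R\|\le C\eps^2 ,
\]
in the norm with $\sigma=0$. Their $k$-th Fourier coefficients are bounded, so they are given by \eqref{eq:G} applied to the right side. By Lemma~\ref{lem:crit} they agree at $v_0$. The two paths of integration from $v_0$ pass on opposite sides of $i\omega$. By residues, the term $V/(2b^2)$ contributes to the difference a quantity of modulus
\[
\frac{\pi(1+k\omega)}{4\omega^3}\,e^{-3kR}\,|V^{[k]}| .
\]
The remainders contribute at most $C\eps^2/\varpi(v_0)\le C\eps^2/\omega^2$. This proves \eqref{eq:claim}.

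We may assume $|V|_\sigma\le1$, so that $|V^{[k]}|\le e^{-k\sigma}$. The geometric mean of this bound and \eqref{eq:claim}, with weights $2/5$ and $3/5$, is $|V^{[k]}|\le C\eps^{6/5}e^{-k\sigma/10}$. Summing gives $\eps\le C\eps^{6/5}$. Since $0<\eps\le C|V|_\sigma$, this is impossible when $|V|_\sigma$ is small.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:pass}}\label{app}

Let $\eps>0$ be small. We write $\eta$ for any quantity bounded by $CU^{-2}+o(1)$, where $C$ does not depend on $U$, and $o(1)$ tends to $0$ with $\eps$, for fixed $U$, uniformly in the initial data.

We start on $\Sigma^+$ with \emph{complex} data $(\theta_0,e)$, where $|\Im\theta_0|<\sigma/2$, $e=\kappa\eps^2$ and $|\kappa-1|<1/100$. We use $\theta$ as the independent variable. It moves vertically to the real axis and then increases along it. Put
\[
\tau=\eps(\theta-\theta_0)/\omega,\qquad X=\eps^2\rho,\qquad Y=\eps u,\qquad \tau_*=\pi/\sqrt8 .
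\]

\medskip\noindent\emph{First stage: up to $|u|=\eps^{-4/5}$.}
Let $S=S^+$. In the canonical momenta $\zeta=y-S_u$ and $j=J-S_\theta$,
\[
H=(\omega+\nu S_\theta)j+\frac\nu2j^2+c\,\zeta+2(u^2+W)\zeta^2,\qquad c=4(u^2+W)S_u-1=1+O(u^{-2}).
\]
Cauchy's estimates give $c_u=O(u^{-3})$ and $S_{u\theta}=O(u^{-5})$. While $\zeta=O(\eps^2)$ and $|\arg u|<\pi/8$, we therefore have on $H=0$
\[
\omega j=-\zeta(1+\eta),\qquad \omega\frac{du}{d\theta}=1+O(u^{-2}+\eps^{2/5}),\qquad \frac{d\log\zeta}{d\theta}=O(|u|^{-3}+\eps^2|u|).
\]
Integration shows that both conditions persist, and that $\zeta=-e(1+\eta)$ throughout the stage. At its end $|\tau|\asymp\eps^{1/5}$ and $S_\theta=O(\eps^{16/5})$, so
\[
E=-\omega J-\frac\nu2J^2=-e(1+\eta),\qquad Y=\tau(1+o(1)),\qquad X=\tau^2(1+o(1)).
\]

\medskip\noindent\emph{Second stage: up to $\Re\tau=\frac32\tau_*$.}
While $|X|\ge c_0|\tau|^2$, with $c_0>0$ small and fixed, the last equation in \eqref{eq:rho} changes $E$ by only $O(\eps^{12/5})$. Also $\dot\theta=\omega+O(\eps^2)$. So \eqref{eq:rho} becomes
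\[
\frac{dX}{d\tau}=2(1+o(1))\,Y,\qquad \frac{dY}{d\tau}=1+o(1)-4(\kappa+\eta)X .
\]
By variation of constants, $X=X_\kappa(\tau)+\eta\tau^2$ and $Y=Y_\kappa(\tau)+\eta\tau$, where
\[
X_\kappa=\frac{1-\cos(\sqrt{8\kappa}\,\tau)}{4\kappa},\qquad Y_\kappa=\frac{\sin(\sqrt{8\kappa}\,\tau)}{\sqrt{8\kappa}} .
\]
In particular, the condition on $X$ persists. The same estimates hold backwards from $\Sigma^-$, with the signs of $\tau$ and $Y$ reversed.

\medskip\noindent\emph{Existence of $\Ploc$.}
For real data take $\eps=\sqrt e$. The orbit meets $u=0$ transversally at $\tau=\tau_*+\eta$, with $\rho=(\frac12+\eta)/e$. The backward orbits from $\Sigma^-$ do likewise. They define a local diffeomorphism into the annulus $\{u=0\}$, with coordinates $(\theta,\rho)$, under which $\rho\asymp1/e'$. For large $\rho_1$ its image is thus open and closed in $\{\rho>\rho_1\}$, so it contains that set. Hence $\Ploc$ is defined for small $e>0$, and
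\[
e'=e(1+\eta),\qquad \theta'-\theta=2\omega(\tau_*+\eta)\,e^{-1/2}.
\]

\medskip\noindent\emph{Derivatives.}
Fix a real orbit, take $\eps=\sqrt e$, and let $\Theta$ be the value of $\theta$ at its highest point. Let $G^\pm(\theta,\kappa)$ be the value of $(X,Y)$ at time $\Theta$ on the orbit through $(\theta,\kappa\eps^2)\in\Sigma^\pm$. Then $G^+=G^-\circ\Ploc$.

Each $G^\pm$ is holomorphic on a polydisc of fixed size around the corresponding end of the chosen orbit. There it differs by $\eta$ from $(X_\kappa(\tau_*),\pm Y_\kappa(\tau_*))$. Cauchy's estimates give
\[
\partial_\theta G^\pm=\eta,\qquad \partial_\kappa G^\pm=\Big(-\frac12,\ \mp\frac{\pi}{2\sqrt8}\Big)+\eta .
\]
The flow preserves the symplectic form. This form is $\eps^2\omega^{-1}\,d\theta\wedge d\kappa$ on $\Sigma^\pm$, and $\eps(2X^2)^{-1}\,dX\wedge dY$ on $\{\theta=\Theta\}$. Hence $|\det DG^\pm|\asymp\eps$.

Suppose $|\hat e|\ge e|\hat\theta|$, that is, $|\hat\kappa|\ge|\hat\theta|$. Then
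\[
DG^-(\hat\theta',\hat\kappa')=DG^+(\hat\theta,\hat\kappa)=\hat\kappa\,(\partial_\kappa G^++\eta).
\]
The vectors $\partial_\kappa G^+$ and $\partial_\kappa G^-$ are uniformly independent. Cramer's rule therefore gives
\[
|\hat\theta'|\asymp|\hat\kappa|/\eps=e^{-3/2}|\hat e|,\qquad |\hat\kappa'|\le|\eta|\,|\hat\theta'| .
\]
For large $U$ and small $e$ this is \eqref{eq:cone}. Exchanging $G^+$ and $G^-$ gives the reverse statement. \qed

\end{document}
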